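\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand\bbR{\mathbb R}
\newcommand\E{\mathbb E}
\newcommand\PP{\mathbb P}
\newcommand\Fbar{\overline F}
\newcommand\Fu{\underline F}
\newcommand\Leq{\overset{\mathcal L}{=}}

\title[QuickSort density tails: a short proof]
{A short proof of the tail bounds for the limiting {\tt QuickSort} density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof of the bounds of Fill and Hung on the two tails of the limiting {\tt QuickSort} density~$f$ and of its derivatives. No earlier tail asymptotics are assumed, and the Landau--Kolmogorov inequality of high order is not needed. The upper and lower bounds obtained have the same form. In the left tail this removes a term $\ln\ln x$ and answers a question of Fill and Hung.
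\end{abstract}

\maketitle

\section{Introduction}

Suppose that {\tt QuickSort} is run on $n$ distinct keys in random order, and write $X_n$ for the number of comparisons it makes. R\'egnier~\cite{Reg} and R\"osler~\cite{Ros} showed that $(X_n-\E X_n)/n$ converges in law to a random variable~$Z$. We shall use just three facts about the limit. First~\cite{Ros}, $\E Z=0$ and
\begin{equation}\label{fix}
Z\Leq UZ+(1-U)Z^*+g(U),
\end{equation}
where $Z^*$ is a copy of~$Z$, $U$ is uniform on $(0,1)$, the three variables on the right are independent, and
\[
g(u):=2u\ln u+2(1-u)\ln(1-u)+1.
\]
Second~\cite{Ros}, $\E e^{tZ}<\infty$ for every real~$t$. Third (Fill and Janson \cite[Section~3]{FJ}), $Z$ has an infinitely differentiable density~$f$, and each $f^{(k)}$, $k\ge0$, is bounded.

Let $F$ be the distribution function of~$Z$. As in~\cite{FH}, put
\[
\Fu(x):=F(-x),\qquad \Fbar(x):=1-F(x),\qquad \|h\|_x:=\sup_{t\ge x}|h(t)|,
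\]
and $\gamma:=(2-\frac1{\ln2})^{-1}$. Precise asymptotics for both tails were predicted non-rigorously by Knessl and Szpankowski~\cite{KS}. Janson~\cite{Jan} proved the case $k=0$ of the estimates
\begin{align}
\exp\bigl[-e^{\gamma x+\ln\ln x+O(1)}\bigr]
&\le\|\Fu^{(k)}\|_x\le\exp\bigl[-e^{\gamma x+O(1)}\bigr],\label{oldleft}\\
\exp[-x\ln x-(k\vee1)x\ln\ln x+O(x)]
&\le\|\Fbar^{(k)}\|_x\le\exp[-x\ln x+O(x)]\label{oldright}
\end{align}
as $x\to\infty$. Fill and Hung \cite[Theorems 1.1--1.2]{FH} proved them for every fixed~$k$, and showed that the bounds for $k=1$ hold also for the values $f(-x)$ and $f(x)$.

We prove these results in the following stronger form.

\begin{theorem}\label{T:1}
As $x\to\infty$,
\begin{align*}
f(-x)&=\exp\bigl[-e^{\gamma x+O(1)}\bigr],\\
f(x)&=\exp[-x\ln x-x\ln\ln x+O(x)].
\end{align*}
\end{theorem}

\begin{theorem}\label{T:2}
For each fixed integer $k\ge0$, as $x\to\infty$,
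\begin{align}
\|\Fu^{(k)}\|_x&=\exp\bigl[-e^{\gamma x+O(1)}\bigr],\label{left}\\
\|\Fbar^{(k)}\|_x&=\exp[-x\ln x-x\ln\ln x+O(x)].\label{right}
\end{align}
\end{theorem}

\begin{remark}
(a)~The right-tail statements are known, and so are finer right-tail upper bounds, which we do not recover; see Fill and Hung \cite[Section~1]{FH2}. Whether the term $\ln\ln x$ can be removed from~\eqref{oldleft} is posed there as an open problem. We know of no earlier solution.

(b)~Three of our arguments come from Janson~\cite{Jan}. Section~\ref{S:LL} is his left-tail iteration, except that we let the tolerance shrink from step to step; this is what removes the $\ln\ln x$. Section~\ref{S:LU} applies the proof of his Lemma~5.1 to a different function. Section~\ref{S:RL} is his argument without essential change. All three are given in full.
\end{remark}

The proof in~\cite{FH} rests on Janson's theorem, on two further iterations for minima of~$f$ over intervals, and on the Landau--Kolmogorov inequality. The last is applied with an order that grows with~$x$, so it requires explicit constants, both in the inequality and in bounds on the derivatives of~$f$. The derivative bounds in~\cite{FH2} go through the same step.

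We use two observations instead. The first is that a multiple of $f+|f^{(k)}|$ satisfies the integral equation for~$f$ with ``$\le$'' in place of ``$=$''. A Chernoff bound therefore handles $F^{(k)}$ just as it handles~$F$, and in the right tail the required estimate follows directly from convexity. The second is that one substitution in the integral equation bounds~$f$ below by an increment of~$F$, in both tails at once.

Section~\ref{S:pre} contains the first observation. Sections~\ref{S:L} and~\ref{S:R} treat the left and right tails, respectively, giving the lower bounds for $k=0$ and the upper bounds for all~$k$. Section~\ref{S:low} contains the second observation and completes the proofs.

\section{Preliminaries}\label{S:pre}

Throughout, $G$ stands for either $\Fu$ or $\Fbar$, and constants may depend on~$k$. Since $Z$ has mean zero and a density, $0<F(0)<1$. The function~$g$ is convex and symmetric about $1/2$, with $g(0)=g(1)=1$ and $g(1/2)=-c$, where
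\[
c:=2\ln2-1=\gamma^{-1}\ln2\in(0,1).
\]

\subsection{An integral equation for~$f$}
By symmetry we may take $U$ in~\eqref{fix} to be uniform on $(0,1/2)$. Conditioning on $U=u$ and $Z=z$ gives
\begin{equation}\label{inteq}
f(x)=2\int_0^{1/2}\!\!\int_\bbR f(z)f(y)\,\frac{dz\,du}{1-u},
\qquad y:=\frac{x-g(u)-uz}{1-u}.
\end{equation}
Both sides are continuous in~$x$, so this holds for every~$x$. It is a form of \cite[Theorem~4.1]{FJ}.

\subsection{A Chernoff bound for absolute derivatives}
Fix $k\ge0$ and define
\[
q:=2^k\bigl(f+|f^{(k)}|\bigr),\qquad \psi(t):=\int_\bbR e^{tx}q(x)\,dx.
\]

\begin{lemma}\label{L:psi}
The function $\ln\psi$ is finite and convex on~$\bbR$, and
\begin{equation}\label{sub}
\psi(t)\le2\int_0^{1/2}\psi(ut)\,\psi((1-u)t)\,e^{tg(u)}\,du,\qquad t\in\bbR.
\end{equation}
Moreover, for $t\ge0$ and all~$x$,
\begin{equation}\label{chernoff}
\|\Fu^{(k)}\|_x\le e^{-tx}\psi(-t),\qquad \|\Fbar^{(k)}\|_x\le e^{-tx}\psi(t).
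\end{equation}
\end{lemma}

\begin{proof}
We first check that $\|G^{(j)}\|_x=O(e^{-sx})$ as $x\to\infty$, for all $j\ge0$ and $s>0$. For $j=0$ this is Markov's inequality. For the induction step, Taylor's formula gives Landau's elementary estimate (used similarly in \cite[Section~2]{FJ})
\[
\|G^{(j+1)}\|_x\le2\eta^{-1}\|G^{(j)}\|_x+\eta\sup|f^{(j+1)}|,\qquad\eta>0;
\]
take $\eta=e^{-sx}$ and use the hypothesis with $2s$. Thus $\psi$ is finite, and it is log-convex by H\"older's inequality. Also $G^{(k)}$ vanishes at~$+\infty$, so $\|G^{(k)}\|_x\le\int_x^\infty|G^{(k+1)}|$, which implies~\eqref{chernoff}.

Since the derivatives of~$f$ are bounded and $\partial y/\partial x=(1-u)^{-1}\le2$, we may differentiate~\eqref{inteq} $k$ times under the integral sign, at the cost of a factor at most~$2^k$. Combining the result with~\eqref{inteq} and using $2^kf\le q$, we get
\[
q(x)\le2\int_0^{1/2}\!\!\int_\bbR 2^kf(z)\,q(y)\,\frac{dz\,du}{1-u}
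\le2\int_0^{1/2}\!\!\int_\bbR q(z)\,q(y)\,\frac{dz\,du}{1-u}.
\]
Multiply by $e^{tx}$, integrate over~$x$, and substitute $x=uz+(1-u)y+g(u)$ to obtain~\eqref{sub}.
\end{proof}

\section{Left Tail Bounds}\label{S:L}

\subsection{Lower bound on $\Fu$}\label{S:LL}

\begin{proposition}\label{P:LL}
As $x\to\infty$ we have $\Fu(x)\ge\exp[-e^{\gamma x+O(1)}]$.
\end{proposition}

\begin{proof}
By convexity, $g(u)\le-c+4|u-\frac12|$. Let $z\in\bbR$ and $0<\epsilon\le1$. If $Z,Z^*\le-z$ and $|U-\frac12|\le\epsilon/4$, then the right side of~\eqref{fix} is at most $-z-c+\epsilon$. Hence
\[
\Fu(z+c-\epsilon)\ge\tfrac12\epsilon\,\Fu(z)^2.
\]
Put $x_n:=nc-1+2^{-n}$ and $p_n:=2^{-n-3}\Fu(x_n)$. With $z=x_{n-1}$ and $\epsilon=2^{-n}$, the inequality reads $p_n\ge p_{n-1}^2$. Taking $n=\lceil(x+1)/c\rceil$, so that $x_n\ge x$ and $2^n=e^{\gamma x+O(1)}$, we conclude that
\[
\Fu(x)\ge p_n\ge p_0^{2^n}=(F(0)/8)^{2^n}=\exp\bigl[-e^{\gamma x+O(1)}\bigr].\qedhere
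\]
\end{proof}

\subsection{Upper bounds}\label{S:LU}

\begin{proposition}\label{P:LU}
As $x\to\infty$ we have $\|\Fu^{(k)}\|_x\le\exp[-e^{\gamma x+O(1)}]$.
\end{proposition}

\begin{proof}
The function $w(t):=\ln\psi(-t)-\gamma^{-1}t\ln t$ is continuous on $[0,\infty)$. In terms of~$w$, inequality~\eqref{sub} at $-t$ becomes
\begin{equation}\label{w}
e^{w(t)}\le2\int_0^{1/2}e^{w(ut)+w((1-u)t)-t\beta(u)}\,du,
\end{equation}
where $\beta(u):=1+u\log_2u+(1-u)\log_2(1-u)$ is positive for $u<1/2$. Fix $b>w(0)$. By dominated convergence there is $t_0>0$ with $2\int_0^{1/2}e^{-t_0\beta(u)}\,du<e^{-b}$. Choose $a$ so large that
\begin{equation}\label{wbound}
w(t)<at+b
\end{equation}
for $0\le t\le t_0$. Then \eqref{wbound} holds for all $t\ge0$. Otherwise there is a first $t>t_0$ with $w(t)=at+b$, and at that point \eqref{w} gives the contradiction $e^{at+b}<e^{at+2b}e^{-b}$.

Now \eqref{chernoff} and~\eqref{wbound}, with $t=e^{\gamma(x-a-1)}$, yield
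\[
\ln\|\Fu^{(k)}\|_x\le-t\,(x-a-\gamma^{-1}\ln t)+b=-t+b=-e^{\gamma x+O(1)}.\qedhere
\]
\end{proof}

\section{Right Tail Bounds}\label{S:R}

\subsection{Lower bound on $\Fbar$}\label{S:RL}

\begin{proposition}\label{P:RL}
As $x\to\infty$ we have $\Fbar(x)\ge\exp[-x\ln x-x\ln\ln x+O(x)]$.
\end{proposition}

\begin{proof}
For large~$x$, let $\delta:=1/(x\ln x)$ and $b:=g(\delta)-\delta x=1-O(1/\ln x)$. Let $0\le z\le x$. If $U\le\delta$, $Z>0$, and $Z^*>z$, then the right side of~\eqref{fix} exceeds $(1-\delta)z+g(\delta)\ge z+b$. Hence
\[
\Fbar(z+b)\ge\delta\,\Fbar(0)\,\Fbar(z).
\]
Apply this for $z=0,b,\dots,(n-1)b$, where $n:=\lceil x/b\rceil=x+O(x/\ln x)$:
\[
\ln\Fbar(x)\ge n\ln\delta+(n+1)\ln\Fbar(0)=-x\ln x-x\ln\ln x+O(x).\qedhere
\]
\end{proof}

\subsection{Upper bounds}\label{S:RU}

\begin{lemma}\label{L:RU}
There is a constant~$A$ such that $\ln\psi(t)\le Ae^t/t$ for $t\ge2$.
\end{lemma}

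Before proving the lemma, we record the bound that it gives.

\begin{proposition}\label{P:RU}
As $x\to\infty$ we have $\|\Fbar^{(k)}\|_x\le\exp[-x\ln x-x\ln\ln x+O(x)]$.
\end{proposition}

\begin{proof}
Use \eqref{chernoff} and Lemma~\ref{L:RU} with $t=\ln x+\ln\ln x$, for which $e^t/t\le x$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:RU}]
Write $L:=\ln\psi$ and fix $t\ge2$. The function $\Phi(s):=L(s)+L(t-s)$ is convex and symmetric about $t/2$, and so it is nonincreasing on $[0,t/2]$. With $D:=\Phi(0)-\Phi(1)$, it follows that
\[
\Phi(s)\le\Phi(0)-D\min(s,1),\qquad0\le s\le t/2.
\]
Suppose that $D\ge t$, so that $te^{-D}\le De^{-D}\le2/D$. Substituting $s=ut$ in~\eqref{sub} and using $g\le1$, we find
\[
\psi(t)\le\frac{2e^t}{t}\int_0^{t/2}e^{\Phi(s)}\,ds
\le\frac{2e^t}{t}\,\psi(0)\psi(t)\Bigl(\frac1D+\frac t2e^{-D}\Bigr)
\le\frac{4e^t}{tD}\,\psi(0)\psi(t).
\]
So in all cases $D\le\max\{t,\,4\psi(0)e^t/t\}$. As $L(t)-L(t-1)=D+L(1)-L(0)$, there is a constant $A'>0$ with
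\[
L(t)-L(t-1)\le A'e^t/t,\qquad t\ge2.
\]
When $t$ decreases by~$1$, the right side is multiplied by at most $2/e<1$. Summing gives $L(t)\le\max_{[1,2]}L+A'(1-2/e)^{-1}e^t/t$.
\end{proof}

\section{Lower Bounds on~$f$ and on Tail Suprema of Absolute Derivatives}\label{S:low}

Propositions~\ref{P:LU} and~\ref{P:RU} give all the upper bounds in Theorems~\ref{T:1} and~\ref{T:2}, because $f(-x)=|\Fu'(x)|$ and $f(x)=|\Fbar'(x)|$. It remains to transfer the lower bounds of Propositions~\ref{P:LL} and~\ref{P:RL} from $G$ to its derivatives.

\begin{lemma}\label{L:dens}
There is a constant $C>0$ such that, for all large~$x$,
\[
|G'(x)|\ge\frac{G(x+C)-G(2x-C)}{Cx}.
\]
\end{lemma}

We first deduce the theorems and then return to the lemma.

\begin{proof}[Proof of Theorems~\ref{T:1} and~\ref{T:2}]
By the \emph{required form} we mean the right side of~\eqref{left} if $G=\Fu$, and that of~\eqref{right} if $G=\Fbar$. In either case, for each fixed~$C$:
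\begin{enumerate}
\item[(i)] the form is preserved when $x$ is replaced by $x+C$, and when the function is divided by a positive multiple of~$x$;
\item[(ii)] if $h$ has the required form, then $h(2x-C)=o(h(x+C))$.
\end{enumerate}
By Sections~\ref{S:L} and~\ref{S:R}, the function $G(x)=\|G\|_x$ has the required form. Lemma~\ref{L:dens} and~(ii) give $|G'(x)|\ge G(x+C)/(2Cx)$ for large~$x$. By~(i), this proves Theorem~\ref{T:1}.

For Theorem~\ref{T:2} we use induction on~$k$; the case $k=0$ has just been noted. The mean value theorem on the intervals $[t,t+x]$ with $t\ge x>0$ gives
\[
\|G^{(k)}\|_x\le\|G^{(k)}\|_{2x}+x\,\|G^{(k+1)}\|_x.
\]
If $\|G^{(k)}\|_x$ has the required form, then (ii) shows that $\|G^{(k+1)}\|_x\ge\|G^{(k)}\|_x/(2x)$ for large~$x$. By~(i) and the upper bound already proved, $\|G^{(k+1)}\|_x$ has the required form too.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:dens}]
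Choose $K$ with $\PP(|Z|\le K)\ge1/2$. Let $x$ be of either sign with $|x|$ large, and take $G=\Fbar$ if $x>0$ and $G=\Fu$ if $x<0$. For $|z|\le K$, regard $y$ in~\eqref{inteq} as a function of $u\in I:=[1/|x|,1/2]$. Uniformly in~$z$, it runs from $x+O(1)$ to $2x+O(1)$. On~$I$ we have $|g'(u)|\le2\ln|x|$ and $y=O(|x|)$, so
\[
\frac{dy}{du}=\frac{y-z-g'(u)}{1-u}=O(|x|).
\]
Consequently, for a large enough constant~$C$,
\[
C|x|\int_If(y)\,du\ge\Bigl|\int_If(y)\frac{dy}{du}\,du\Bigr|\ge G(|x|+C)-G(2|x|-C).
\]
Restricting the integral in~\eqref{inteq} to $u\in I$ and $|z|\le K$ now gives
\[
f(x)\ge2\,\PP(|Z|\le K)\inf_{|z|\le K}\int_If(y)\,du\ge\frac{G(|x|+C)-G(2|x|-C)}{C|x|}.\qedhere
\]
\end{proof}

\end{document}
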